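# A one-block proof of the Vereshchagin–Vitányi theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vereshchagin and Vitányi proved that, at every bound on model complexity, a model with the shortest two-part code also fits the data best, up to logarithmic terms. The known proofs build an improved model by an auxiliary on-line process. We define the improved model outright and check it with three one-line estimates. The argument proves the theorem with no shift in the complexity bound, and a small variant makes the error independent of the length of the data. We also give a direct proof of their theorem that all shapes of the structure function occur.

## 1. Introduction

### The theorem

Let $K$ denote prefix Kolmogorov complexity; logarithms are binary. A *model* for a binary string $x$ is a finite set $S$ of strings with $x\in S$. Its two-part code length and the randomness deficiency of $x$ in it are

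$$\Lambda(S)=K(S)+\log|S|,\qquad \delta(x\mid S)=\log|S|-K(x\mid S).$$

Minimizing over the models for $x$ with $K(S)\le\alpha$, define

$$\lambda_x(\alpha)=\min\Lambda(S),\qquad \beta_x(\alpha)=\min\delta(x\mid S),\qquad h_x(\alpha)=\min\log|S|.$$

**Theorem 1.** *For every string $x$ of length $n\ge2$ and every integer $\alpha$ with $K(\{0,1\}^n)\le\alpha\le K(x)$,*

$$K(x)+\beta_x(\alpha)-O(1)\ \le\ \lambda_x(\alpha)\ \le\ K(x)+\beta_x(\alpha)+O(\log n).$$

All implied constants depend only on the universal machine.

The main theorem of Vereshchagin and Vitányi [1, Theorem IV.8] says that $\lambda_x$ and $K(x)+\beta_x$ agree on $[O(\log n),K(x)]$, with an error of $O(\log n)$ allowed in both the value and the argument. Since $K(\{0,1\}^n)=O(\log n)$, Theorem 1 implies it, with no error in the argument.

### Previous proofs

The difficulty is the upper bound. Given a model $A$ that fits well, one must find a model with a short two-part code that is no more complex than $A$.

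The original proof [1] runs an on-line covering algorithm with three set variables and two multiplicity thresholds. It cuts the covered strings into parts, and counts complete and incomplete parts separately. A proof by a game and random sampling also works for restricted model classes [3, 4], but it is longer.

The simplest proof I know is that of Vereshchagin and Shen [2, §3.4]. Besides symmetry of information, it has four steps.

- **(a)** If $K(A\mid x)$ is large, then $x$ lies in many sets with the same parameters as $A$.
- **(b)** An enumeration of few strings in few *portions* yields good models, once oversized portions are split.
- **(c)** A second process enumerates in portions the *rich* strings, those that have so far appeared in many sets.
- **(d)** The process is modified to release half-rich strings early, which reduces the number of portions.

Steps (a)–(c) give the theorem with a shift in $\alpha$. Step (d) gives the strong form, in which the new model is also simpler than $A$ by $K(A\mid x)$ bits. The strong form is what underlies [1, Theorem IV.11], and it is what we use to remove the shift.

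### What is new

**1. A simpler proof (Section 3).** We keep the count in (a) and replace (b), (c) and (d) by one definition:

> Cut the list of candidate models into blocks according to the binary expansion of its length. In the block where $x$ occurs most often, take the strings that occur at least about as often as $x$.

This set is already the required model, in the strong form. There is no second process, no splitting, no incomplete part and no second threshold.

**2. Sharper statements.** Theorem 1 has no shift in $\alpha$. This could also be deduced from the known strong form, although I have not seen it stated. Theorem 2 (Section 5) replaces $O(\log n)$ by $O(\log(\alpha+|\beta_x(\alpha)|+2))$. To my knowledge this bound is new.

**3. A direct proof that all shapes occur (Section 6).** This is the other principal result of [1]. Its proof there repeatedly replaces a candidate set and counts two kinds of replacements. Here the set is defined once.

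The ingredients have precedents. Cutting an enumeration along the binary expansion of its length goes back to Gács, Tromp and Vitányi [6]; see also [1, §VIII]. Counting multiplicities is from [1]. Milovanov [5] combined the two in one case of a proof about antistochastic strings, using a simple family of sets that contains $A$. A pigeonhole argument over the binary digits of a total weight appears in a remark of Bauwens on the measure of non-stochastic strings [2, §2.4].

The point of the present proof is to choose the block by $x$ rather than by $A$. The multiplicity of $x$ in that one block then bounds $K(A\mid x)$, so no hypothesis on $x$ is needed.

## 2. Standard facts

We use the following textbook facts [7]. At most $2^a$ objects have complexity at most $a$, and they can be enumerated given $a$. An object among the first $2^s$ outputs of an enumeration is described by $s$ bits, together with $s$ and the parameters of the enumeration. An integer $u$ costs $O(\log(|u|+2))$ bits. For $x\in S$, up to additive constants,

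$$K(x\mid S)\le\log|S|,\qquad K(x\mid S)\le K(x)\le K(x,S)\le K(S)+K(x\mid S).$$

Like the earlier proofs, we also use the Kolmogorov–Levin symmetry of information:

$$K(A)+K(x\mid A)\le K(x,A)+O(\log(K(x,A)+2)).\tag{SI}$$

For completeness, here is its usual proof. Put $c=K(x,A)$. Among the at most $2^c$ pairs $(y,C)$ of complexity at most $c$, let the number with $C=A$ lie in $[2^s,2^{s+1})$. Then $K(x\mid A)\le s+O(\log(c+2))$. At most $2^{c-s}$ sets occur in $2^s$ or more of these pairs, and they can be enumerated given $c$ and $s$. So $K(A)\le c-s+O(\log(c+2))$. Add the two bounds.

## 3. The proof

In this section $\lesssim$ means $\le$ up to an additive $O(\log(\Lambda(A)+2))$.

**Lemma.** *For every model $A$ for $x$ there is a model $S$ for $x$ with*

$$K(S)\lesssim K(x)-K(x\mid A)\qquad\text{and}\qquad\Lambda(S)\lesssim K(x)+\delta(x\mid A).$$

**Proof.** Put $a=K(A)$ and $m=\lceil\log|A|\rceil$. Enumerate, without repetition, all sets of complexity at most $a$ and size at most $2^m$. This list contains $A$ and has some length $N\le2^a$. Write $N$ as a sum of strictly decreasing powers of two, and cut the list into consecutive blocks of those lengths. There are at most $a+1$ blocks.

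Let $B$ be a block with the most sets containing $x$. Let its length be $2^b$, and let the number of its sets containing $x$ lie in $[2^r,2^{r+1})$. Thus $0\le r\le b\le a$. Define

$$S=\{y:\ y\text{ lies in at least }2^r\text{ sets of }B\}.$$

Then $x\in S$, and we have three estimates.

1. **$\log|S|\le b+m-r$.** The sets of $B$ have at most $2^{b+m}$ elements, counted with multiplicity.

2. **$K(S)\lesssim a-b$.** The earlier blocks have lengths divisible by $2^b$, so $B$ occupies positions $q2^b+1,\dots,(q+1)2^b$ for some $q<2^{a-b}$. Hence $S$ can be computed from $q$ and $a,m,b,r$.

3. **$K(x,A)\lesssim K(x)+r$.** Describe $x$, then give the position of $A$ among the listed sets containing $x$. By the choice of $B$, there are fewer than $(a+1)2^{r+1}$ of them.

By estimate 3 and (SI), $a-r\lesssim K(x)-K(x\mid A)$. By estimates 1 and 2, $K(S)\lesssim a-r$ and $\Lambda(S)\lesssim a-r+m$. These give both claims. ∎

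**Proof of Theorem 1.** Every model $S$ satisfies $K(x)\le K(S)+K(x\mid S)+O(1)$, that is,

$$K(x)+\delta(x\mid S)\le\Lambda(S)+O(1).\tag{$*$}$$

Minimizing over $S$ gives the lower bound.

For the upper bound, let $A$ attain $\beta_x(\alpha)$. Comparison with $\{0,1\}^n$ gives $\delta(x\mid A)\le n$. So $\Lambda(A)=K(A)+K(x\mid A)+\delta(x\mid A)=O(n)$, and the error in the Lemma is $O(\log n)$. Take $S$ from the Lemma.

If $K(S)\le K(A)$, then $\lambda_x(\alpha)\le\Lambda(S)\lesssim K(x)+\delta(x\mid A)$. Otherwise $K(A)<K(S)\lesssim K(x)-K(x\mid A)$, and adding $\log|A|$ gives $\lambda_x(\alpha)\le\Lambda(A)\lesssim K(x)+\delta(x\mid A)$. ∎

This completes the proof of the main theorem. The remaining sections give consequences and extensions.

## 4. The companion statements

The main result of [1] is also phrased in terms of $h_x$ and of the minimizing models. We derive these forms too, so that nothing is borrowed from [1]. The first uses the usual argument of cutting a model into pieces.

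**Corollary 1.** *For $x$ and $\alpha$ as in Theorem 1,*

$$\beta_x(\alpha)=\lambda_x(\alpha)-K(x)+O(\log n)=h_x(\alpha)+\alpha-K(x)+O(\log n).$$

*Every model attaining $\lambda_x(\alpha)$ or $h_x(\alpha)$ has deficiency at most $\beta_x(\alpha)+O(\log n)$.*

**Proof.** Clearly $\lambda_x(\alpha)\le h_x(\alpha)+\alpha$. We show that $h_x(\alpha)\le\lambda_x(\alpha)-\alpha+O(\log n)$.

Let $S$ attain $\lambda_x(\alpha)$, and put $d=\alpha-K(S)-\lceil c\log n\rceil$ for a large constant $c$. Then

$$\log|S|-d=\lambda_x(\alpha)-\alpha+O(\log n).$$

If $d\le0$, the set $S$ itself gives the bound. Otherwise cut $S$, in lexicographic order, into at most $2^d$ pieces of size at most $\lceil|S|/2^d\rceil$. The piece containing $x$ has complexity at most $K(S)+d+O(\log n)$, which is at most $\alpha$ when $c$ is large enough. Its log-size is at most $\max(\log|S|-d,\,0)+1$. This gives the bound, because $0\le K(x)-\alpha\le\lambda_x(\alpha)-\alpha+O(1)$.

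The two equalities now follow from Theorem 1. A model attaining either minimum has two-part code length at most $h_x(\alpha)+\alpha$, so $(*)$ gives the last claim. ∎

**Corollary 2** ([1, Theorem IV.11])**.** *Let $A$ be a model for $x$, let $\beta_x(\alpha)$ be finite, and put $\Delta=\delta(x\mid A)-\beta_x(\alpha)$. There is a model $S$ for $x$ such that, up to $O(\log(\Lambda(A)+2))$,*

$$\Lambda(S)\le\lambda_x(\alpha)+\Delta,$$

$$K(S)\le K(A)+\lambda_x(\alpha)-\Lambda(A)+\Delta\le\alpha+h_x(\alpha)-\log|A|+\Delta.$$

**Proof.** By $(*)$, $K(x)+\delta(x\mid A)\le\lambda_x(\alpha)+\Delta+O(1)$. Substitute this into the Lemma, using

$$K(x)-K(x\mid A)=K(x)+\delta(x\mid A)-\log|A|$$

and $\lambda_x(\alpha)\le\alpha+h_x(\alpha)$. ∎

## 5. An error term independent of the length

An error of $O(\log n)$ says nothing about models of complexity $O(\log n)$, although ordinary parametric models are of this kind. Statements that do not mention the length have also been advocated by Vovk [9]. A small change to the proof gives one.

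**Theorem 2.** *For every string $x$ and every $\alpha$ with $\beta_x(\alpha)<\infty$,*

$$-O(1)\ \le\ \lambda_x(\alpha)-K(x)-\beta_x(\alpha)\ \le\ O\bigl(\log(\alpha+|\beta_x(\alpha)|+2)\bigr).$$

For example, if $\alpha$ and $\beta_x(\alpha)$ are $O(\log n)$, the error is $O(\log\log n)$.

**Proof.** The lower bound is $(*)$. For the upper bound, let $A$ attain $\beta_x(\alpha)$, and put $a=K(A)$, $m=\lceil\log|A|\rceil$ and $d=\delta(x\mid A)$. Now let $\lesssim$ hide only $O(\log(a+|d|+2))$. We must avoid paying for a description of $m$.

Enumerate all nonempty sets of complexity at most $a$ without repetition, appending each set $C$ to list number $\lceil\log|C|\rceil$. Define $B,b,r,S$ as in the Lemma, using list number $m$. We check the three estimates again.

1. The bound $\log|S|\le b+m-r$ is unchanged.

2. Consider the segments at positions $q2^b+1,\dots,(q+1)2^b$, for all $q\ge0$ and in all the lists. They are disjoint, so at most $2^{a-b}$ of them are ever filled. The filled ones can be enumerated from $a$ and $b$ alone, and $B$ is one of them. Hence $K(S)\lesssim a-b$.

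3. We have $m=d+K(x\mid A)+O(1)$ and $|K(x)-K(x\mid A)|\le a+O(1)$. So $|m-K(x)|\le a+|d|+O(1)$. A shortest program for $x$ determines both $x$ and $K(x)$. Follow it by the integers $m-K(x)$, $a$ and $r$, and then by the position of $A$ among the sets in list $m$ that contain $x$. This gives $K(x,A)\lesssim K(x)+r$.

In place of (SI), use its exact form, due to Levin, Gács and Chaitin [7, Theorem 67]:

$$K(x,A)=K(A)+K(x\mid A,K(A))+O(1).$$

It gives $a+K(x\mid A)\lesssim K(x,A)$, and hence $a-r\lesssim K(x)-K(x\mid A)$. Thus both conclusions of the Lemma hold with the new error term.

As in the proof of Theorem 1, one of $S$ and $A$ has complexity at most $a\le\alpha$ and two-part code length $\lesssim K(x)+d$. ∎

## 6. All shapes occur

The function $\lambda_x$ is non-increasing and at least $K(x)-O(1)$. The models $\{0,1\}^n$ and $\{x\}$ show that it starts at about $n$ or below and ends at about $K(x)$. The substance of [1, Theorem IV.4] is the converse. We prove it in the form, and with the precision, established there.

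Let $K(i,n,\lambda)$ be the length of a shortest self-delimiting program that gives $i$ and $n$ and computes the function $\lambda$.

**Theorem 3.** *There is a constant $c$ with the following property. Let $\lambda$ be a non-increasing integer-valued function on $\{0,\dots,k\}$ with $\lambda(0)\le n$ and $\lambda(k)=k$. Put $e_i=K(i,n,\lambda)+c$. Then some string $x$ of length $n$ satisfies $k-c\le K(x)\le k+e_k$ and*

$$\lambda_x(i)\ge\lambda(i),\qquad\lambda_x(i+e_i)\le\lambda(i)+e_i\qquad(0\le i\le k).$$

We take essentially the same string as [1]. To describe its models we use Chaitin's argument [8] for the leading digits of a halting probability.

**Proof.** Call a program $p$ *bad* if $|p|\le k$ and it prints a set of fewer than $2^{\lambda(|p|)-|p|}$ elements. Call that set bad too. Bad programs can be enumerated from $\lambda$, since $k$ is the least fixed point of $\lambda$.

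Give $p$ the weight $2^{-|p|}$, and let $\omega$ be the total weight of the bad programs. Kraft's inequality gives $\omega<1$, since some halting programs are not bad. The bad sets therefore cover at most $2^n\omega<2^n$ strings. Let $x$ be the lexicographically first $n$-bit string in no bad set.

A model for $x$ of complexity $j\le i\le k$ is not bad, so its two-part code length is at least $\lambda(j)\ge\lambda(i)$. Hence $\lambda_x(i)\ge\lambda(i)$.

Now fix $i\le k$. Given the first $i$ binary digits of $\omega$, enumerate bad programs until their weight reaches $2^{-i}\lfloor2^i\omega\rfloor$. Let $S$ consist of the first $2^{\lambda(i)-i}$ strings of length $n$ outside the bad sets found so far, or all of them if there are fewer. Then $K(S)\le i+e_i$ and $\Lambda(S)\le\lambda(i)+e_i$.

It remains to check that $x\in S$. The bad programs not yet found have total weight below $2^{-i}$, so each has length greater than $i$. Their sets have total size at most

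$$\sum_{p\text{ bad, not yet found}}2^{\lambda(i)-|p|}<2^{\lambda(i)-i}.$$

Every $n$-bit string that precedes $x$ and is not yet covered lies in one of these sets. So $x\in S$, and $\lambda_x(i+e_i)\le\lambda(i)+e_i$.

For $i=k$ we get $S=\{x\}$, so $K(x)\le k+e_k$ for a suitable $c$. Finally, $\lambda_x(k)\ge k$ forces $K(\{x\})\ge k$, so $K(x)\ge k-c$. ∎

## References

1. N. Vereshchagin and P. Vitányi. Kolmogorov's structure functions and model selection. *IEEE Trans. Inform. Theory* 50(12):3265–3290, 2004. arXiv:cs/0204037.
2. N. Vereshchagin and A. Shen. Algorithmic statistics: forty years later. In *Computability and Complexity*, LNCS 10010, Springer, 2017. arXiv:1607.08077.
3. N. Vereshchagin and P. Vitányi. Rate distortion and denoising of individual data using Kolmogorov complexity. *IEEE Trans. Inform. Theory* 56(7), 2010. arXiv:cs/0411014.
4. A. Milovanov. Algorithmic statistics, prediction and machine learning. arXiv:1509.05473, 2015.
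5. A. Milovanov. Some properties of antistochastic strings. arXiv:1410.0310, 2014.
6. P. Gács, J. Tromp and P. Vitányi. Algorithmic statistics. *IEEE Trans. Inform. Theory* 47(6), 2001. arXiv:math/0006233.
7. A. Shen, V. Uspensky and N. Vereshchagin. *Kolmogorov Complexity and Algorithmic Randomness*. American Mathematical Society, 2017.
8. G. Chaitin. A theory of program size formally identical to information theory. *J. ACM* 22(3):329–340, 1975.
9. V. Vovk. The universal measure of probabilistically nonrandom objects. arXiv:2609.13513, 2026.
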